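\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setenumerate[1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ca}{\operatorname{cap}}

\title{\Large Existence, uniqueness and absence of strong solutions\\ for sticky reflected diffusions}
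\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SDE for distorted Brownian motion in a bounded $C^2$-domain of $\R^d$ with sticky reflection, with or without diffusion along the boundary. The interior and boundary densities are only assumed to be continuous, with square roots in $H^{1,2}$. We construct a conservative $\mathcal{L}^1$-strong Feller solution from every point at which the densities do not vanish. This removes both the capacity condition and the $L^p$-condition from a theorem of Grothaus and Vo{\ss}hall. Up to the first visit to the zeros of the densities, the solution is unique in law among solutions of finite energy, and among all solutions if the densities are H\"older continuous of any order. Without boundary diffusion, or under the capacity condition, these uniqueness statements hold for all times. For merely continuous densities we disprove unconditional uniqueness in every dimension $d\geq4$. Finally, we show that a solution which is sticky is never strong, as Grothaus and Vo{\ss}hall expected.
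\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with $C^2$-boundary $\Gamma$, outward normal $n$, tangential projection $P$ and mean curvature $\kappa$. Given densities $\alpha$ on $\Ob$ and $\beta$ on $\Gamma$, and $\delta\in\{0,1\}$, we consider
\begin{align}
dX_t={}&\one_\Omega(X_t)\Big(dB_t+\frac12\nabla\ln\alpha(X_t)\,dt\Big)-\one_\Gamma(X_t)\frac{\alpha}{2\beta}(X_t)\,n(X_t)\,dt\notag\\
&+\delta\,\one_\Gamma(X_t)\Big(P(X_t)\,dB_t-\frac12(\kappa n)(X_t)\,dt+\frac12\nabla_\Gamma\ln\beta(X_t)\,dt\Big),\label{SDE}\\
X_0={}&x.\notag
\end{align}
The reflection is produced by a drift, so it acts only while the process spends time on $\Gamma$. For $\delta=1$ the process diffuses along $\Gamma$ during that time.

Boundary behavior of this kind goes back to \cite{Fel52} and \cite{Wen59}. For bounded and sufficiently regular coefficients, existence and uniqueness in law are treated in \cite{SV71}, \cite[Chap.~IV]{IW89}, \cite{TW88} and \cite{Gra88}. Singular drifts were introduced by Grothaus and Vo{\ss}hall in \cite{GV14}; see also the journal article \cite{GV17}. They take $\alpha,\beta$ continuous with square roots in $H^{1,2}$ and solve \eqref{SDE} for quasi every $x$. Their main result \cite[Theorem 5.9]{GV14} gives an $\mathcal{L}^p$-strong Feller solution from every point outside the zero set of the densities. It rests on \cite{BGS13} and needs two more hypotheses: the zero set has capacity zero, and the logarithmic gradients are locally in $L^p$ for some $p>d/2$, $p\geq2$. Uniqueness is obtained there only among symmetric diffusions solving the martingale problem on the full domain of the self-adjoint generator. Pointwise constructions without stickiness can be found in \cite{ST17}.

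On the half-line, sticky Brownian motion is not a strong solution of its SDE. This conjecture of Skorokhod was proved in \cite{Chi97} and \cite{War97}; see also \cite{War99}, \cite{EP14} and \cite{Bas14}. In \cite{GV14} it is suggested that the same holds for \eqref{SDE}, and for constant densities this is stated in the introduction of \cite{AD20}. We know of no proof covering curved boundaries and singular drifts.

We keep only the basic assumption of \cite{GV14}, which is Condition \ref{cond} below, and prove the following.
\begin{enumerate}
\item A conservative, sticky, $\mathcal{L}^1$-strong Feller solution exists from every point outside an explicit zero set $\Xi$. The drift integral may be improper at time $0$, and this cannot be avoided. It converges absolutely under the $L^p$-condition of \cite{GV14}.
\item Up to the hitting time of $\Xi$, this solution is unique in law among solutions of finite energy. If the densities are H\"older continuous, it is unique among all solutions, although the drift need only be square integrable. The set $\Xi$ is never hit if $\delta=0$ or if it has capacity zero.
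\item H\"older continuity cannot be weakened to continuity. For $d\geq4$ there are densities satisfying all hypotheses of \cite{GV14} for which \eqref{SDE} has a second solution that never reaches $\Gamma$.
\item A solution that spends positive time on $\Gamma\cap\{\alpha>0\}$ is not strong. In the H\"older case there is no strong solution at all, unless $\Xi$ separates $x$ from $\Gamma$.
\end{enumerate}

Several of the ideas have predecessors. Elliptic regularity for Robin and Wentzell problems is studied in \cite{Nit11} and \cite{Wma13}; we include a direct proof of what we need. The use of Girsanov's theorem in a finite energy class is classical. The new ingredient in (ii) is an It\^o formula for $C^{1,\eps}$-functions along processes whose drift is merely integrable. Statement (iii) is proved by convex integration, with concentrated tubes as in \cite{MS18}. Convex integration and the superposition principle were combined in \cite{LR25} to obtain non-uniqueness for divergence-free drifts; see also \cite{RZZ25} and \cite{Lu26}. Our drift has to be the gradient of a bounded function, which requires a different iteration. The contrast between (ii) and (iii) resembles the one between \cite{Bre08} and \cite{JMV09} for very weak solutions of elliptic equations. In (iv) we use the correlated copies of Tsirelson \cite{Tsi97}, which Warren \cite{War99} applied to sticky Brownian motion on the half-line.

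Section 2 fixes the setting. Section 3 contains the regularity theory and the construction of the process. Uniqueness is proved in Section 4, the counterexample is given in Section 5, and strong solutions are treated in Section 6. Our main results are Theorems \ref{thmexist}, \ref{thmunique}, \ref{thmcounter} and \ref{thmstrong}. Remark \ref{remopen} lists what we leave open.

\section{Preliminaries}

\subsection{Notation and notion of solution}

We write $\lambda$ for Lebesgue measure, $\sigma$ for surface measure and $(\cdot,\cdot)$ for the euclidean scalar product. Sobolev spaces are denoted by $H^{k,p}$, and H\"older spaces by $C^\eps$ and $C^{1,\eps}$, where $0<\eps<1$. Subsets of $\Ob$ carry the relative topology, so compactly supported functions need not vanish on $\Gamma$. We have $P=I-nn^t$, $\nabla_\Gamma=P\nabla$, $\kappa=\dv_\Gamma n$ and
\[ \Delta_\Gamma f=\operatorname{Tr}(P\nabla^2f)-\kappa\,\partial_nf\quad\text{for }f\in C^2(\Ob). \]
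The following condition is in force throughout.

\begin{condition}\label{cond}
The functions $\alpha\in C(\Ob)$ and $\beta\in C(\Gamma)$ are positive $\lambda$-a.e.\ and $\sigma$-a.e., respectively, and $\sqrt\alpha\in H^{1,2}(\Omega)$. If $\delta=1$, then also $\sqrt\beta\in H^{1,2}(\Gamma)$.
\end{condition}

Put $\mu:=\alpha\lambda+\beta\sigma$ and
\[ \Xi:=\begin{cases}\{\alpha=0\}&\text{if }\delta=0,\\ \{\alpha=0\}\cup\{x\in\Gamma:\beta(x)=0\}&\text{if }\delta=1,\end{cases}\qquad E:=\Ob\setminus\Xi. \]
Let $\zeta$ be the first time at which a path is in $\Xi$. Define $\theta:=\alpha/(2\beta)$ on $\Gamma$ and
\begin{equation}\label{coeff}
A:=\one_\Omega I+\delta\one_\Gamma P,\quad c:=\tfrac12\big(\one_\Omega\nabla\ln\alpha+\delta\one_\Gamma\nabla_\Gamma\ln\beta\big),\quad b:=c-\one_\Gamma\big(\theta+\tfrac\delta2\kappa\big)n.
\end{equation}
We fix Borel versions with $Ac=c$, and set $\theta=|b|=\infty$ where $\beta=0$. Then $|c|\leq|b|$, and Condition \ref{cond} gives $|b|+|c|^2\in L^1(\mu)$.

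\begin{definition}
A \emph{solution} started at $x$ is a continuous adapted $\Ob$-valued process $X$ with $X_0=x$, on a filtered probability space with a Brownian motion $B$, such that a.s., for all $0<s<t$,
\[ \int_s^t|b(X_r)|\,dr<\infty\quad\text{and}\quad X_t-X_s=\int_s^tA(X_r)\,dB_r+\int_s^tb(X_r)\,dr. \]
It is \emph{proper} if this also holds for $s=0$. It has \emph{finite energy} if $\int_s^t|c(X_r)|^2dr<\infty$ a.s.\ for all $0<s<t$. It is \emph{strong} if it is adapted to the augmented filtration of $B$.
\end{definition}

Proper solutions are the usual weak solutions of \eqref{SDE}. Every solution satisfies \eqref{SDE} with the drift integral read as $\lim_{s\downarrow0}\int_s^t$.

Fix $\psi\in C^2(\Ob)$ with $\psi>0$ in $\Omega$, and $\psi=0$, $\nabla\psi=-n$ on $\Gamma$. For every solution, It\^o's formula gives on $(0,\infty)$
\begin{equation}\label{psi}
d\psi(X_t)=\one_\Omega(X_t)\Big((\nabla\psi(X_t),dB_t)+\big(\tfrac12\Delta\psi+(c,\nabla\psi)\big)(X_t)\,dt\Big)+(\one_\Gamma\theta)(X_t)\,dt.
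\end{equation}
In particular, a solution cannot remain in $\Gamma\cap E$ during a whole time interval.

\subsection{The Dirichlet form}\label{secform}

By \cite[Section 3]{GV14}, the form
\[ \E(f,g):=\frac12\int_\Omega(\nabla f,\nabla g)\,\alpha\,d\lambda+\frac\delta2\int_\Gamma(\nabla_\Gamma f,\nabla_\Gamma g)\,\beta\,d\sigma,\quad f,g\in C^1(\Ob), \]
is closable on $L^2(\mu)$, and its closure $(\E,D(\E))$ is a recurrent, strongly local, regular Dirichlet form. Let $(T_t)$, $(G_\gamma)$ and $L$ be its semigroup, resolvent and generator. There is a Borel set $N$ of capacity zero and a properly associated conservative diffusion $(\PP^0_x)$ on $\Ob\setminus N$ such that, under each $\PP_x^0$,
\begin{equation}\label{qe}
\begin{gathered}
\int_0^t(|b|+|c|^2)(X_r)\,dr<\infty\ \text{ for all }t\text{ a.s.},\\
X_t-x-\int_0^tb(X_r)\,dr\ \text{ is a martingale with covariation }\int_0^tA(X_r)\,dr.
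\end{gathered}
\end{equation}
See \cite[Section 4.2]{GV14}. Indeed, $(|b|+|c|^2)\mu$ is a finite smooth measure and $\E(x_i,v)=-\int b_iv\,d\mu$ for bounded $v\in D(\E)$, so \eqref{qe} is Fukushima's decomposition \cite[Chap.~5]{FOT11}. The set $N$ can be enlarged to contain any given set of capacity zero.

On compact subsets of $E$ the density $\alpha$ is bounded away from zero, and so is $\beta$ if $\delta=1$. Hence every $v\in D(\E)$ belongs to $H^{1,2}$ locally in $E$, and its values on $\Gamma\cap E$ are its trace. For $\delta=1$ this trace is locally in $H^{1,2}(\Gamma)$. By the Sobolev and trace embeddings there is $q>2$ such that, for compact $K\subset E$,
\begin{equation}\label{sob}
\|\one_Kv\|_{L^q(\lambda+\sigma)}^2\leq C_K\,\E_1(v,v),\quad v\in D(\E).
\end{equation}

\subsection{Results used from the literature}

\noindent\textbf{(K)} \emph{Krylov's estimate} \cite[Sections 2.2 and 2.3]{Kry80}. Let $Z$ be a bounded It\^o process in $\R^m$ with bounded diffusion matrix $a_t$ and drift $b_t$. If $\tau$ is a stopping time and $\tau+\int_0^\tau|b_t|dt$ is bounded, then $\EE\int_0^\tau(\det a_t)^{1/m}|g(Z_t)|\,dt\leq C\|g\|_{L^m}$ for all Borel $g$.

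\medskip\noindent\textbf{(S)} \emph{Schauder theory} \cite[Theorems 8.32--8.34]{GT01}. Let $a$ be uniformly elliptic and of class $C^\eps$, and let $a_0\geq0$ be bounded. The problem $\dv(a\nabla v)-a_0v=g+\dv\Phi$ in $\Omega$, $v=\phi$ on $\Gamma$, has a unique weak solution, and
\[ \|v\|_{C^{1,\eps}}\leq C\big(\|g\|_\infty+\|\Phi\|_{C^\eps}+\|\phi\|_{C^{1,\eps}}\big). \]
By the interior estimates, the analogous statement holds on the closed manifold $\Gamma$ if $\inf a_0>0$. Bounded weak solutions of $\dv(a\nabla v)=g\in L^\infty$ with H\"older continuous conormal data belong to $C^{1,\eps'}(\Ob)$ for some $\eps'>0$ \cite[Theorem 2]{Lie88}.

\medskip\noindent\textbf{(P)} \emph{Superposition principle} \cite[Theorem 2.5]{Tre16}. Let $\rho$ be a probability density on $\R^d$ and $F$ a Borel vector field with $\rho F\in L^1$ and $\frac12\Delta\rho=\dv(\rho F)$. Then $dX=dB+F(X)dt$ has a weak solution on $[0,1]$ all of whose one-time marginals have density $\rho$. By concatenation, the same holds on $[0,\infty)$.

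\section{Construction of the process for every starting point}

\subsection{The $\mathcal{L}^1$-strong Feller property}

\begin{lemma}\label{lemell}
Let $u\in D(\E)$ and $g$ be locally bounded on $E$, and suppose that $\E(u,v)=\int gv\,d\mu$ for all $v\in C_c^1(E)$. Then $u$ has a locally H\"older continuous version on $E$. For $\delta=0$ the H\"older estimate depends only on the geometry and on local upper bounds for $|u|$, $|g|$, $\alpha$, $1/\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
At interior points this is the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT01}. Near a point of $\Gamma\cap E$ we flatten the boundary. In coordinates $y=(y',y_d)$ the equation becomes
\[ \int_{y_d>0}(a\nabla u,\nabla v)\,dy+\delta\int_{y_d=0}(a'\nabla'u,\nabla'v)\,dy'=\int_{y_d>0}g_1v\,dy+\int_{y_d=0}g_2v\,dy', \]
with bounded $g_1,g_2$ and bounded, uniformly elliptic $a,a'$. If $\delta=0$, write the last term as $-\int_{y_d>0}g_2(y')\partial_dv\,dy$, reflect evenly, and apply the interior theorem.

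Let $\delta=1$. By \cite[Theorem 8.27]{GT01} it suffices to show that the trace of $u$ is H\"older continuous. For $d=2$ this follows from the embedding $H^{1,2}\subset C^{1/2}$ in one variable, so let $d\geq3$. Let $D_r$ be a small ball of radius $r$ in $\{y_d=0\}$, and put $\varphi(r):=\int_{D_r}|\nabla'u|^2dy'$. Testing with $\eta^2u$, where $\eta$ is a cutoff at scale $r$, gives
\begin{equation}\label{cacc}
\int_{D_r\times(0,r)}|\nabla u|^2dy\leq Cr^{d-3}.
\end{equation}
Let $h$ solve $\dv'(a'\nabla'h)=0$ in $D_r$ with $w:=u-h\in H_0^{1,2}(D_r)$. Test the equation with $v=w(y')(1-y_d/r)^+$. By Poincar\'e's inequality,
\[ \|\nabla v\|_{L^2}\leq Cr^{1/2}\|\nabla'w\|_{L^2},\qquad\|w\|_{L^1}\leq Cr^{(d+1)/2}\|\nabla'w\|_{L^2}. \]
Together with \eqref{cacc} this yields $\|\nabla'w\|_{L^2}^2\leq Cr^{d-2}$. The De Giorgi--Nash estimate for $h$ now gives, for some $\eps\in(0,1)$ and all $s<r$,
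\[ \varphi(s)\leq C(s/r)^{d-3+2\eps}\varphi(r)+Cr^{d-2}. \]
Hence $\varphi(s)\leq Cs^{d-3+\eps}$ by \cite[Lemma 3.4]{HL11}, locally uniformly in the center of the ball. By Morrey's Dirichlet growth theorem in dimension $d-1$, the trace is of class $C^{\eps/2}$.
\end{proof}

\begin{lemma}\label{lempar}
Let $K\subset U\subset E$, with $K$ compact and $U$ open.
\begin{enumerate}
\item $|T_tf|\leq C(K,t)\|f\|_{L^1(\mu)}$ $\mu$-a.e.\ on $K$, for $f\in L^1(\mu)$ and $t>0$.
\item If $0\leq f\leq1$ and $f=0$ on $U$, then $T_tf\leq C(K,U)\sqrt t$ $\mu$-a.e.\ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Moser's iteration. It suffices to consider bounded $f\geq0$. Let $u=T_tf$, $k\geq2$ and $\eta\in C_c^1(E)$. Testing with $\eta^2u^{k-1}$ gives
\[ \frac d{dt}\int\eta^2u^kd\mu+2\,\E(\eta u^{k/2},\eta u^{k/2})\leq\int|\nabla\eta|^2u^kd\mu. \]
Let $Q'\subset Q$ be space-time cylinders over compact subsets of a fixed relatively compact neighborhood of $K$ in $U$. Suppose that they have the same final time, and that their initial times and lateral boundaries are at distance at least $r\leq1$. With a cutoff in time, \eqref{sob} and H\"older's inequality we obtain
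\[ \|u\|_{L^{k\chi}(Q')}\leq(Cr^{-2})^{1/k}\|u\|_{L^k(Q)},\qquad\chi:=2-2/q>1, \]
where the norms refer to $dt\,d\mu$. Iteration gives, for some $m>0$,
\[ \|u\|_{L^\infty(Q')}\leq Cr^{-m}\|u\|_{L^2(Q)}\leq\tfrac12\|u\|_{L^\infty(Q)}+C'r^{-2m}\|u\|_{L^1(Q)}. \]
Since $u$ is bounded, the first term on the right can be absorbed \cite[Lemma 4.3]{HL11}. As $T_t$ is a contraction on $L^1(\mu)$, (i) follows.

In (ii) no cutoff in time is needed, because $\eta f=0$. Thus all cylinders may have time interval $(0,t)$, and the constants do not depend on $t\leq1$. It remains to note that $\|u\|_{L^2(Q)}^2\leq t\mu(\Ob)$.
\end{proof}

\begin{proposition}\label{propfeller}
For $f\in L^1(\mu)$ and $t>0$, the function $T_tf$ has a unique version $p_tf\in C(E)$. For $x\in E$ we have $p_tf(x)=\int f(y)\,p_t(x,dy)$, where $p_t(x,\cdot)$ is a probability measure with bounded $\mu$-density.
\end{proposition}

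\begin{proof}
If $f\in L^2(\mu)$, then $T_tf$ and $LT_tf=T_{t/2}LT_{t/2}f$ are locally bounded on $E$ by Lemma \ref{lempar}(i). So Lemma \ref{lemell} applies. Lemma \ref{lempar}(i) extends the continuity to $f\in L^1(\mu)$. It also shows that $f\mapsto p_tf(x)$ is a bounded functional on $L^1(\mu)$. This functional is positive, and $p_t1=1$.
\end{proof}

\subsection{Solution of the SDE and occupation time}

\begin{theorem}\label{thmexist}
Assume Condition \ref{cond}. There is a conservative diffusion $(\PP_x)_{x\in S}$, associated with $(\E,D(\E))$, on a Borel set $S\supset E$ with $\ca(\Ob\setminus S)=0$, such that the following holds for every $x\in E$.
\begin{enumerate}
\item $X_t$ has law $p_t(x,\cdot)$ under $\PP_x$. In particular, the transition semigroup maps $\mathcal{L}^1(\mu)$ into $C(E)$.
\item $\PP_x$ is the law of a solution of finite energy started at $x$. This solution is proper if $\nabla\alpha\in L^p_{\rm loc}(E;\lambda)$ for some $p>\frac d2$ and, in case $\delta=1$, $\nabla_\Gamma\beta\in L^{p'}_{\rm loc}(E\cap\Gamma;\sigma)$ for some $p'>\frac{d-1}2$. In particular, it is always proper if $d\leq3$.
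\item If $\delta=0$ or $\ca(\Xi)=0$, then $\zeta=\infty$ $\PP_x$-a.s.
\item Let $G$ be the component of $E$ containing $x$. There is a Borel set $\hat G\supset G$, depending only on $G$, such that for bounded Borel $f$
\[ \lim_{t\to\infty}\frac1t\int_0^tf(X_s)\,ds=\frac1{\mu(\hat G)}\int_{\hat G}f\,d\mu\quad\PP_x\text{-a.s.} \]
In the cases of (iii) one can take $\hat G=G$. If $G$ meets $\Gamma$, the limit is positive for $f=\one_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $f\in C(\Ob)$, the function $y\mapsto\EE_y^0f(X_t)$ is a quasi continuous version of $T_tf$. So it equals $p_tf$ quasi everywhere on $E$. After enlarging $N$, the law of $X_t$ under $\PP_y^0$ is therefore $p_t(y,\cdot)$ for all $y\in E\setminus N$ and all rational $t>0$. Both sides are weakly continuous in $t$, so this holds for all $t>0$.

For $x\in E$, the measures $p_s(x,\cdot)$, $s>0$, do not charge $N$ and form an entrance law. By Kolmogorov's theorem there is a law $\PP_x$ on continuous paths $(0,\infty)\to\Ob\setminus N$ under which $X_{s+\cdot}$ has law $\int\PP_y^0\,p_s(x,dy)$ for each $s>0$.

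We show that these paths start at $x$. Let $x_0\in E$ have distance more than $3r$ from $\Xi$, let $D:=\{y\in\Ob:|y-x_0|<r\}$, and let $|x-x_0|\leq r/2$. For $0<s<t$, apply the strong Markov property at the first time after $s$ at which $|X-x_0|=2r$. This gives
\[ \PP_x\Big(\sup_{[s,t]}|X-x_0|>2r\Big)\leq p_s(x,D^c)+p_t(x,D^c)+\sup_{|y-x_0|=2r,\ 0<t'\leq t}p_{t'}(y,D). \]
Lemma \ref{lempar}(ii) bounds each term by $C\sqrt t$. Letting $s\downarrow0$, we get
\begin{equation}\label{exit}
\PP_x\Big(\sup_{(0,t]}|X-x_0|>2r\Big)\leq C(x_0,r)\sqrt t\quad\text{for }|x-x_0|\leq r/2.
\end{equation}
With $x_0=x$ it follows that $X_t\to x$ a.s.\ as $t\downarrow0$.

Put $S:=E\cup(\Ob\setminus N)$, and $\PP_x:=\PP_x^0$ for $x\notin N$. The two definitions agree on $E\setminus N$. The strong Markov property at positive stopping times is inherited from $(\PP_y^0)$. Let $F=\prod_if_i(X_{t_i})$ with continuous $f_i$ and $t_i>0$. Then $y\mapsto\EE_yF$ is continuous on $E$ by Proposition \ref{propfeller}. So the Markov property at time $s\downarrow0$ gives $\EE_x[F\mid\mathcal{F}_{0+}]=\EE_xF$. This covers stopping times that take the value $0$.

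(ii) Apply \eqref{qe} from time $s>0$ on. It gives the required integrability on $[s,t]$. As $s\downarrow0$, the martingale parts converge in $L^2$ to a continuous martingale $M$ with $M_0=0$ and covariation $\int_0^tA(X_r)dr$. Let $\tilde B$ be an independent Brownian motion. Since $A$ is an orthogonal projection, $B:=M+\int(I-A(X))d\tilde B$ is a Brownian motion and $M=\int A(X)dB$.

For properness it suffices to show $\EE_x\int_0^\infty e^{-t}(\one_K|b|)(X_t)dt<\infty$ for compact $K\subset E$. Let $g=j\wedge(\one_{K\cap\Omega}|b|)$ and $m=\one_K\lambda$, or $g=j\wedge(\one_{K\cap\Gamma}|b|)$ and $m=\one_K\sigma$. In both cases $g\mu\leq hm$ with $h$ independent of $j$, and there are exponents $p_0,q_0$ with
\[ h\in L^{p_0}(m),\qquad\|v\|_{L^{q_0}(m)}^2\leq C\E_1(v,v),\qquad1/p_0+2/q_0<1. \]
In the first case take $p_0=p\vee2$ and use the Sobolev embedding in dimension $d$. In the second case, for $\delta=1$, take $p_0=p'\vee2$ and use the embedding in dimension $d-1$. For $\delta=0$ the function $h=\alpha/2$ is bounded, and \eqref{sob} suffices.

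Let $u=G_1g$ and $v=(u-k)^+$ with $k\geq0$. Then
\[ \E_1(v,v)\leq\int gv\,d\mu\leq\|h\|_{L^{p_0}(m)}\|v\|_{L^{q_0}(m)}\,m(u>k)^{1-1/p_0-1/q_0}. \]
Hence $(l-k)\,m(u>l)^{1/q_0}\leq C\,m(u>k)^{1-1/p_0-1/q_0}$ for $l>k$. Stampacchia's iteration gives $m(u>k)=0$ for some $k$ independent of $j$, and then $\E_1(v,v)=0$. The continuous version $\int_0^\infty e^{-t}p_tg\,dt$ of $u$ is thus at most $k$ everywhere on $E$. Let $j\to\infty$.

(iii) If $\ca(\Xi)=0$, choose $N\supset\Xi$. For $\delta=0$ we adapt the argument showing that Nelson diffusions avoid their nodes, cf.\ \cite{MZ85}. The functions $u_\eps:=\ln(\alpha+\eps)$ lie in $H^{1,2}(\Omega)\cap C(\Ob)\subset D(\E)$, and $\E(u_\eps,u_\eps)\leq2\int|\nabla\sqrt\alpha|^2d\lambda$. The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT11} and Doob's inequality give
\[ \EE_\mu\sup_{s\leq t}|u_\eps(X_s)-u_\eps(X_0)|^2\leq Ct\quad\text{uniformly in }\eps. \]
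By Fatou's lemma, $\PP_y(\zeta<\infty)=0$ for $\mu$-a.e.\ $y\in E$. Since $p_s(x,\cdot)\ll\mu$, we get $\PP_x(s<\zeta<\infty)=0$ for all $s>0$. Moreover, $\zeta>0$ a.s.

(iv) Call a set $D$ invariant if $T_t\one_D=\one_D$ for all $t$. By Birkhoff's theorem for the stationary Markov process, the time average converges $\PP_\mu$-a.e.\ to $\hat f(X_0)$. Here $\hat f$ is the conditional expectation of $f$ given the invariant sets. For invariant $D$, the function $p_1\one_D$ is continuous and $\{0,1\}$-valued on $E$, hence constant on $G$. So an invariant set $\hat G\supset G$ of least measure is an atom, and $\hat f$ equals the stated constant on $\hat G$. Since $p_1(x,\cdot)\ll\mu$ and $p_1(x,\hat G)=1$, the claim follows. In the cases of (iii), $G$ is itself invariant.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The capacity hypothesis of \cite{GV14} does not follow from Condition \ref{cond}. It fails for $\alpha=1$ and $\beta=\operatorname{dist}(\cdot,K)^2$, where $K\subset\Gamma$ is compact, $\sigma(K)=0$ and $\dim K>d-2$.
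\item The state space in \cite[Theorem 5.9]{GV14} formally includes boundary points with $\alpha=0<\beta$. In general these must be excluded. Take $\alpha=\psi^{2d}$ and $\beta=1$. The energy of $1\wedge(\psi/\eps)$ tends to zero as $\eps\to0$. So $T_t\one_\Omega=\one_\Omega$, which has no continuous version on $\Ob$.
\item The exponent $d/2$ in Theorem \ref{thmexist}(ii) is sharp. Let $d\geq4$, $0\in\Omega$, $\beta=1$ and $\alpha=e^{V(|x|)}$. On $[2^{-k-1},2^{-k}]$, $k\geq k_0$, let $V$ be a sawtooth function vanishing at the endpoints, with $|V'|=4^k/k$ and $|V|\leq4^{-k}$. Let $V=0$ elsewhere. Then $\alpha\in C^{1/2}\cap H^{1,d/2}$. Under $\PP_0$, the process $|X|$ is near $0$ a diffusion whose scale and speed densities are comparable to those of a Bessel process. Its passage times $\tau_k$ from $2^{-k-1}$ to $2^{-k}$ are independent, with $\EE\tau_k\asymp4^{-k}$ and $\EE\tau_k^2\leq C16^{-k}$. Thus $\sum_k4^k\tau_k/k=\infty$ a.s., and so $\int_0^t|b(X_s)|ds=\infty$. By Theorem \ref{thmunique} below, no proper solution starts at $0$.
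\end{enumerate}
\end{remark}

\section{Uniqueness in law}

\subsection{An It\^o formula for $C^{1,\eps}$-functions}

For an arbitrary solution, (K) only provides an occupation density $\rho\in L^{d/(d-1)}$. This is too weak to approximate the drift in $L^1(\rho\lambda)$ by mollification. We truncate $\rho$ instead.

\begin{lemma}\label{lemtrunc}
Let $O\subset\R^m$ be a bounded Lipschitz domain and $0\leq\rho\in L^1(O)$. Suppose that for each $\eps\in(0,1)$
\begin{equation}\label{divest}
\Big|\int_O\rho\,\dv\Phi\,d\lambda\Big|\leq C_\eps\|\Phi\|_{C^\eps(\overline O)}
\end{equation}
for all smooth vector fields $\Phi$ on $\R^m$. Then \eqref{divest} holds, with other constants, for all $\Phi\in C^\eps(\overline O;\R^m)$ whose distributional divergence is a function with $(1+\rho)\dv\Phi\in L^1(O)$.
\end{lemma}

\begin{proof}
Extend $\rho$ by zero and let $H_t=e^{t\Delta}$, $t\leq1$. Since $\|H_t\Phi\|_{C^{\eps/2}}\leq Ct^{-\eps/4}\|\Phi\|_\infty$, the hypothesis gives $\|\nabla H_t\rho\|_{L^1}\leq Ct^{-\eps/4}$. Therefore $\|\Delta H_t\rho\|_{L^1}\leq Ct^{-1/2-\eps/4}$ and $\|\rho-H_t\rho\|_{L^1}\leq Ct^{1/2-\eps/4}$. Taking $t=|h|^2$ we find
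\[ \|\rho(\cdot+h)-\rho\|_{L^1}\leq C|h|^{1-\eps/2}. \]
The truncations $\rho_k:=\rho\wedge k$ satisfy this bound with the same constant. The gradient of the heat kernel has integral zero, so $\|\nabla H_t\rho_k\|_{L^1}\leq Ct^{-\eps/4}$ uniformly in $k$. For $\Phi\in C_c^\infty$ we have
\[ \Phi=H_1\Phi-\int_0^1H_{t/2}\Delta H_{t/2}\Phi\,dt,\qquad\|\Delta H_{t/2}\Phi\|_\infty\leq Ct^{-1+\eps/2}\|\Phi\|_{C^\eps(\R^m)}. \]
It follows that $|\int\rho_k\dv\Phi\,d\lambda|\leq C\|\Phi\|_{C^\eps(\R^m)}$, uniformly in $k$.

Now let $\Phi$ be as in the conclusion, and extend it to a compactly supported $C^\eps$-field. A partition of unity, small translations and mollification give $\Phi_j\in C_c^\infty$ with $\|\Phi_j\|_{C^\eps(\R^m)}\leq C\|\Phi\|_{C^\eps(\overline O)}$ and $\dv\Phi_j\to\dv\Phi$ in $L^1(O)$. Let $j\to\infty$, using that $\rho_k$ is bounded. Then let $k\to\infty$, using dominated convergence.
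\end{proof}

Write $\Lambda u:=\one_\Omega\Delta u+\delta\one_\Gamma\Delta_\Gamma u$, with derivatives in the sense of distributions on $\Omega$ and on $\Gamma$.

\begin{proposition}\label{propito}
Let $X$ be an $\Ob$-valued process with $dX_t=A(X_t)dB_t+b_tdt$ up to a stopping time $\tau$. Assume that $(b_t)$ is progressively measurable and that $\tau+\int_0^\tau|b_t|dt$ is bounded. Put $\nu(D):=\EE\int_0^\tau\one_D(X_t)dt$. Then $\nu|_\Omega\ll\lambda$, and $\nu|_\Gamma\ll\sigma$ if $\delta=1$. If $u\in C^{1,\eps}(\Ob)$ and $\Lambda u\in L^1(\lambda+\sigma+\nu)$, then
\begin{equation}\label{dynkin}
\EE\big[u(X_\tau)-u(X_0)\big]=\frac12\int\Lambda u\,d\nu+\EE\int_0^\tau\Big(b_t+\frac\delta2(\one_\Gamma\kappa n)(X_t),\nabla u(X_t)\Big)dt.
\end{equation}
\end{proposition}

\begin{proof}
By (K), $\nu|_\Omega=\rho\lambda$ with $\rho\in L^{d/(d-1)}(\Omega)$. If $\delta=1$, consider a piece of $\Gamma$ that is a graph over a hyperplane, and project $X$ onto that hyperplane. The projected diffusion matrix is uniformly nondegenerate while $X$ is in this piece. So (K) in dimension $d-1$ gives $\nu|_\Gamma=\rho_\Gamma\sigma$ with $\rho_\Gamma\in L^{d/(d-1)}(\Gamma)$.

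For functions in $C^2(\Ob)$, \eqref{dynkin} is It\^o's formula. It implies
\begin{equation}\label{c1}
\Big|\int\Lambda v\,d\nu\Big|\leq C\|v\|_{C^1},\quad v\in C^2(\Ob).
\end{equation}
We claim that, for every $\eps$ and every $u$ as in the statement,
\begin{equation}\label{c1eps}
\Big|\int\Lambda u\,d\nu\Big|\leq C_\eps\|u\|_{C^{1,\eps}}.
\end{equation}
This proves \eqref{dynkin}: choose $u_k\in C^2(\Ob)$ with $u_k\to u$ in $C^{1,\eps/2}$ and apply the claim to $u-u_k$.

Fix $q>d$. Given a smooth field $\Phi$, let $v\in H^{2,q}(\Omega)$ solve $\Delta v=\dv\Phi$ with $v|_\Gamma=0$ \cite[Theorem 9.15]{GT01}. By flattening, odd reflection and mollification, $v$ is an $H^{2,q}$-limit of $C^2$-functions vanishing on $\Gamma$. For these functions $\Delta_\Gamma$ gives zero. Hence \eqref{c1} and (S) yield
\[ \Big|\int_\Omega\rho\,\dv\Phi\,d\lambda\Big|\leq C\|v\|_{C^1}\leq C_\eps\|\Phi\|_{C^\eps}. \]
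Lemma \ref{lemtrunc}, applied to $\nabla u$, gives $|\int_\Omega\rho\,\Delta u\,d\lambda|\leq C_\eps\|u\|_{C^{1,\eps}}$. This is \eqref{c1eps} if $\delta=0$.

Let $\delta=1$. Extend functions from $\Gamma$ to $\Ob$ by means of charts. The last bound and \eqref{c1} then give
\[ \Big|\int_\Gamma\rho_\Gamma\,\Delta_\Gamma v\,d\sigma\Big|\leq C_\eps\|v\|_{C^{1,\eps}(\Gamma)} \]
for $v\in C^2(\Gamma)$, and hence for $v\in H^{2,q}(\Gamma)$. Take a chart over a ball $O\subset\R^{d-1}$, with metric $(g_{ij})\in C^1(\overline O)$ and determinant $g$. Let $0\leq\chi\in C_c^1(O)$. For smooth $\Phi$, solve
\[ \Delta_\Gamma v-v=g^{-1/2}\dv(\chi\Phi)\quad\text{on }\Gamma. \]
Then $v\in H^{2,q}(\Gamma)$, and $\|v\|_{C^{1,\eps}}\leq C_\eps\|\Phi\|_{C^\eps}$ by (S). It follows that $\chi\rho_\Gamma$ satisfies the hypothesis of Lemma \ref{lemtrunc} on $O$. Apply that lemma to the field $\Phi^i=\sqrt g\sum_jg^{ij}\partial_ju$, whose divergence is $\sqrt g\,\Delta_\Gamma u$. Summing over a partition of unity gives \eqref{c1eps}.
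\end{proof}

\subsection{Equations with H\"older continuous potentials}

Let $V\in C^\eps(\Ob)\cap H^{1,2}(\Omega)$ and $W\in C^\eps(\Gamma)\cap H^{1,2}(\Gamma)$. Let $\theta_0:\Gamma\to(0,\infty]$ be continuous and $\sigma$-a.e.\ finite, and everywhere finite if $\delta=1$. By the \emph{equation $(V,W,\theta_0)$} we mean $dX=A(X)dB+b(X)dt$, where $\ln\alpha$, $\ln\beta$ and $\theta$ in \eqref{coeff} are replaced by $V$, $W$ and $\theta_0$.

\begin{lemma}\label{lemaux}
If $\delta=1$, assume that $\theta_0=\frac12e^{V-W}$ or that $V=W=0$. Let $y\in\Ob$, and let $T$ be a stopping time of the canonical filtration on $C([0,\infty);\Ob)$. Then all processes that start at $y$ and solve the equation $(V,W,\theta_0)$ properly up to time $T$ have the same law when stopped at $T$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma>0$ and $f\in C^1(\Ob)$. We construct $u=u_{\gamma,f}\in C(\Ob)$ such that
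\begin{equation}\label{mart}
u(X_t)-\int_0^t(\gamma u-f)(X_s)\,ds,
\end{equation}
stopped at $T$, is a martingale for every proper solution up to $T$, whatever its initial law. Put $L_\Omega:=\frac12e^{-V}\dv(e^V\nabla\,\cdot)$ and $L_\Gamma:=\frac12e^{-W}\dv_\Gamma(e^W\nabla_\Gamma\,\cdot)$.

Let $\delta=1$. We solve
\begin{equation}\label{wentzell}
(\gamma-L_\Omega)u=f\ \text{ in }\Omega,\qquad(\gamma-L_\Gamma)u=f-\theta_0\,\partial_nu\ \text{ on }\Gamma
\end{equation}
in $C^{1,\eps/2}(\Ob)$. Given $\phi\in C^{1,\eps/2}(\Gamma)$, let $u$ solve the first equation with boundary values $\phi$. Put $\mathcal{K}\phi:=(\gamma-L_\Gamma)^{-1}(f-\theta_0\partial_nu)$. By (S), $\mathcal{K}$ is a continuous affine map into $C^{1,\eps}(\Gamma)$, so it is compact on $C^{1,\eps/2}(\Gamma)$. By the Fredholm alternative it has a fixed point, provided that \eqref{wentzell} with $f=0$ has only the zero solution. Suppose that such a solution has a positive maximum. The maximum is attained at some $x_0\in\Gamma$, where $\partial_nu\geq0$. Then $L_\Gamma u=\gamma u+\theta_0\partial_nu>0$ near $x_0$, which contradicts the strong maximum principle on $\Gamma$. The same argument applies to $-u$.

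The solution of \eqref{wentzell} has a bounded gradient, so the product rule gives
\[ \tfrac12\Lambda u+(c,\nabla u)-\one_\Gamma\theta_0\,\partial_nu=\gamma u-f\quad(\lambda+\sigma)\text{-a.e.} \]
In particular, $|\Lambda u|\leq C(1+|b|)$. Hence Proposition \ref{propito} applies to every stopping time $\tau\leq T$ for which $\tau+\int_0^\tau|b(X_t)|dt$ is bounded. Thus the stopped process \eqref{mart} is a local martingale. It is bounded on finite time intervals, so it is a martingale.

Let $\delta=0$. Put $\beta_0:=e^V/(2\theta_0)\in C(\Gamma)$, and choose positive $\beta_k\in C^1(\Gamma)$ converging uniformly to $\beta_0$. Let $u_k$ be the resolvent $G_\gamma f$ for the densities $(e^V,\beta_k)$. Then $|\gamma u_k|\leq\|f\|_\infty$. By Lemma \ref{lemell}, a subsequence converges uniformly to some $u$. Moreover,
\[ (\gamma-L_\Omega)u_k=f\ \text{ in }\Omega,\qquad\tfrac12e^V\partial_nu_k=\beta_k(f-\gamma u_k)\ \text{ on }\Gamma. \]
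So $u_k$ has a H\"older continuous gradient by (S), and Proposition \ref{propito} applies to it as before. On $\Gamma$, the drift $-\theta_0\partial_nu_k$ of $u_k(X)$ differs from $\gamma u_k-f$ by at most $C\|\beta_k-\beta_0\|_\infty\theta_0$. Since $\one_\Gamma\theta_0\leq|b|\in L^1(\nu)$, we may let $k\to\infty$ in \eqref{dynkin}. This completes Step 1.

\emph{Step 2.} Call a law on path space \emph{admissible} if all the processes \eqref{mart}, without stopping, are martingales under it. We show that an admissible law starts from every $y\in\Ob$.

If $\delta=0$ or $\theta_0=\frac12e^{V-W}$, our equation is \eqref{SDE} for the densities $e^V$ and $e^V/(2\theta_0)$, and $E=\Ob$ for these densities. Take the law from Theorem \ref{thmexist}. By Step 1, \eqref{mart} is a martingale on $[s,\infty)$ for every $s>0$, and by continuity on $[0,\infty)$.

If $\delta=1$ and $V=W=0$, choose positive $\theta_k\in C^1(\Gamma)$ converging uniformly to $\theta_0$. Apply Theorem \ref{thmexist} to the densities $1$ and $1/(2\theta_k)$, and remove the bounded tangential drift by Girsanov's theorem. This gives solutions of the equations $(0,0,\theta_k)$. Their coefficients are uniformly bounded, so their laws are tight. By Proposition \ref{propito}, along the $k$-th solution \eqref{mart} differs from a martingale by at most $t\|\theta_k-\theta_0\|_\infty\|\nabla u\|_\infty$. Hence every limit point is admissible.

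\emph{Step 3.} Under an admissible law,
\[ \EE\Big[\int_0^\infty e^{-\gamma s}f(X_{t+s})\,ds\,\Big|\,\mathcal{F}_t\Big]=u_{\gamma,f}(X_t). \]
By Laplace inversion there is only one admissible law $Q_y$ starting from $y$, cf.\ \cite[Theorem 4.4.2]{EK86}. The map $y\mapsto Q_y$ has a closed graph, so it is Borel. Given a process as in the lemma, continue it after $T$ according to $Q_{X_T}$. By Step 1 and \cite[Theorem 6.1.2]{SV79}, the resulting law is admissible. So it equals $Q_y$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{thmunique}
Assume Condition \ref{cond}, and let $X$ be a solution started at $x\in E$. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $X$ has finite energy.
\item $\alpha$ is locally H\"older continuous on $E$ and, if $\delta=1$, $\beta$ is locally H\"older continuous on $E\cap\Gamma$.
\end{enumerate}
Then $X_{\cdot\wedge\zeta}$ has the same law as under $\PP_x$. If $\delta=0$ or $\ca(\Xi)=0$, then $X$ has law $\PP_x$.
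\end{theorem}

\begin{proof}
The last assertion follows from the first and Theorem \ref{thmexist}(iii).

\emph{Step 1.} Suppose first that $x\notin N$, that $X$ is proper and, in case (a), that $\int_0^t|c(X_r)|^2dr<\infty$ for all $t$. By \eqref{qe}, the solution with law $\PP_x$ also has these properties. Let $U\ni x$ be open with $\overline U\subset E$, and let $\tau_U$ be the exit time from $U$. It suffices to compare the two laws up to $\tau_U$.

Choose $\chi\in C_c^1(E)$ with $\chi=1$ near $\overline U$, and put $V:=\chi\ln\alpha$. For $\delta=1$ put $W:=\chi\ln\beta$ and $\theta_0:=\frac12e^{V-W}$. For $\delta=0$ put $W:=0$ and $\theta_0:=e^V/(2\beta)$. Both processes solve the equation $(V,W,\theta_0)$ up to $\tau_U$. In case (b), Lemma \ref{lemaux} gives the claim.

In case (a), let $T_m$ be the minimum of $m$, $\tau_U$ and the first time at which $\int_0^t|c(X_r)|^2dr=m$. For each of the two processes, change the measure by the density
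\[ D=\exp\Big(-\int_0^{T_m}(c(X_r),dB_r)-\frac12\int_0^{T_m}|c(X_r)|^2dr\Big). \]
Since $Ac=c$, both now solve the equation $(0,0,\theta_0)$ up to $T_m$. Their stopped laws agree by Lemma \ref{lemaux}. Since $(c,b)=|c|^2$, we have
\[ D^{-1}=\exp\Big(\int_0^{T_m}(c(X_r),dX_r)-\frac12\int_0^{T_m}|c(X_r)|^2dr\Big). \]
This is the same functional of the stopped path for both processes. So the original laws agree up to $T_m$. Finally, $T_m\uparrow\tau_U$ under both laws.

\emph{Step 2.} Now let $X$ be general. By (K) and localization, $X$ spends no time in the Lebesgue null set $N\cap\Omega$. So there is a dense sequence $(t_j)$ in $(0,\infty)$ with $X_{t_j}\notin N\cap\Omega$ a.s. Put
\[ s_k:=\min\{t_j:j\leq k,\ X_{t_j}\in\Omega\cap E\},\qquad\min\emptyset:=\infty. \]
By \eqref{psi}, $X$ visits $\Omega\cap E$ at arbitrarily small times. Hence $s_k\downarrow0$ a.s. On $\{s_k<\infty\}$, the conditional law of $X_{s_k+\cdot}$ given the past is the law of a solution to which Step 1 applies.

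Let $F(X):=\one_{\{\zeta>r_l\}}\prod_{i\leq l}f_i(X_{r_i})$, where $0<r_1<\dots<r_l$ and $f_i\in C(\Ob)$. Put $\Psi(y):=\EE_yF$. For $r<r_1$, the function $\Psi$ differs from a function of the form $p_rh$, with $h$ bounded, by at most $C\,\PP_y(\zeta\leq r)$. So $\Psi$ is continuous on $E$, by \eqref{exit} and Proposition \ref{propfeller}. Therefore
\[ \EE F(X)=\lim_k\EE\big[F(X_{s_k+\cdot});s_k<\infty\big]=\lim_k\EE\big[\Psi(X_{s_k});s_k<\infty\big]=\Psi(x). \]
These expectations determine the law of $X_{\cdot\wedge\zeta}$.
\end{proof}

\section{Failure of uniqueness for a continuous density}

Let $d\geq4$, and fix an open ball $O$ with $\overline O\subset\Omega$. In this section $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. A \emph{triple} $(\rho,V,R)$ consists of a smooth $\rho\geq0$ supported in $\overline O$, a function $V\in C_c^\infty(O)$ and an integrable vector field $R$ vanishing outside $O$, such that
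\[ \dv(\rho\nabla V-\nabla\rho+R)=0\quad\text{in }\R^d. \]
We remove the defect $R$ by iteration. An oscillation of $V$ of amplitude $a$ removes only a fraction of order $a$ of the defect. The next lemma shows that this step can be repeated without leaving a band of width $a$ around a fixed potential.

\begin{lemma}\label{lemstep}
Let $(\rho,V,R)$ be a triple, $0<a\leq1$, and $V_*\in C_c^\infty(O)$ with $|V-V_*|\leq a$. Let $1\leq p<d-1$ and $\eta>0$. Then there is a triple $(\rho',V',R')$ such that $\rho'\geq\rho$, $|V'-V_*|\leq a$ and
\begin{gather*}
\|\rho'-\rho\|_1+\|\nabla V'-\nabla V\|_p\leq\eta,\\
\|R'\|_1\leq\Big(1-\frac a9\Big)\|R\|_1,\qquad\|\rho'\nabla V'-\rho\nabla V\|_1\leq a\|R\|_1.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $R\neq0$. We will choose $\eps$ small, then $M\geq1$ large, and then $\ell$ small.

\emph{Concentration of the defect.} The field $R$ is an $L^1$-limit of finite sums of constant fields on disjoint cubes in $O$, each field being parallel to an edge of its cube. In each cube use orthonormal coordinates $(t,z)\in\R\times\R^{d-1}$, where the unit vector $e$ of the $t$-axis points along the field. Smooth the dependence on $t$, and then subdivide the cross-section into small cubes. We obtain fields
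\[ R_j=g_j(t)\,|D_j|^{-1}\one_{D_j}(z)\,e_j,\qquad0\leq g_j\in C_c^\infty(I_j), \]
on finitely many disjoint boxes $I_j\times D_j\subset O$, such that
\[ \Big\|R-\sum_jR_j\Big\|_1\leq\eps,\qquad\sum_j\operatorname{diam}(D_j)\int|g_j'|\,dt\leq\eps. \]
The second bound can be achieved because subdivision does not change $\sum_j\int|g_j'|dt$. Note that $\sum_j\int g_j\,dt\leq\|R\|_1+\eps$.

Consider one box, drop the index, and let $z=0$ be the center of $D$. Fix a probability density $\varphi\in C_c^\infty(\R^{d-1})$ and put $\varphi_\ell(z):=\ell^{1-d}\varphi(z/\ell)$. Moving mass along segments according to the product coupling gives $|D|^{-1}\one_D-\varphi_\ell=\dv_z\Psi$, where $\Psi$ is an integrable field supported in $\overline D$ with $\int|\Psi|dz\leq\operatorname{diam}(D)$. So the field on this box has the same divergence as $g\varphi_\ell e+g'\Psi$. We may therefore replace $R$ in the equation by
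\[ \tilde R=\sum_jg_j\varphi_\ell e_j+R_*,\qquad\|R_*\|_1\leq2\eps. \]

\emph{The perturbation.} In each box let $\xi:=Mt/\ell$. Let $\chi=\chi_1(t)\chi_2(z/\ell)$ be a smooth cutoff with values in $[0,1]$, supported in the box and equal to $1$ near the support of $g\varphi_\ell$. Define
\[ w:=\frac{\ell}{4M}\,g(t)\varphi_\ell(z)(1+\sin\xi),\qquad V':=(1-\chi)V+\chi(V_*-a\cos\xi). \]
Outside the boxes put $w:=0$ and $V':=V$. With
\[ \rho':=\rho+w,\qquad R':=\tilde R+\nabla w-w\nabla V'-\rho\nabla(V'-V) \]
we obtain a triple satisfying $\rho'\geq\rho$ and $|V'-V_*|\leq a$.

We have $\|w\|_1=O(\ell)$. The field $\nabla(V'-V)$ is bounded by $CM/\ell$ and supported in a set of measure $O(\ell^{d-1})$. Since $p<d-1$, it tends to zero in $L^p$ as $\ell\to0$. Hence also $\|\rho\nabla(V'-V)\|_1\to0$. In each box, with errors measured in $L^1$,
\[ \nabla w=\tfrac14g\varphi_\ell\cos\xi\;e+O(\ell+M^{-1}),\qquad w\nabla V'=\tfrac a4g\varphi_\ell(1+\sin\xi)\sin\xi\;e+O(\ell). \]
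So the main part of $R'$ in the box is
\[ g\varphi_\ell\,\Big[1+\tfrac14\cos\xi-\tfrac a4(1+\sin\xi)\sin\xi\Big]e. \]
The bracket is positive and has mean $1-a/8$ over a period. Consequently,
\begin{align*}
\limsup_{\ell\to0}\|R'\|_1&\leq\big(1-\tfrac a8\big)(\|R\|_1+\eps)+2\eps+C/M,\\
\limsup_{\ell\to0}\|\rho'\nabla V'-\rho\nabla V\|_1&\leq\tfrac a2(\|R\|_1+\eps),
\end{align*}
with $C$ independent of $M$. This proves the lemma.
\end{proof}

\begin{theorem}\label{thmcounter}
Let $d\geq4$ and $\delta\in\{0,1\}$. There is a continuous function $V$, vanishing outside $O$ and belonging to $H^{1,p}(\R^d)$ for all $p<d-1$, with the following property. For $\alpha=e^V$, $\beta=1$ and almost every $x\in O$, equation \eqref{SDE} has a proper solution started at $x$ that never leaves $\overline O$. In particular, uniqueness in law fails among proper solutions.
\end{theorem}

Here $\Xi=\emptyset$ and $2\leq d/2<d-1$. So all hypotheses of \cite{GV14} are satisfied.

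\begin{proof}
Start from $(\rho_0,0,\nabla\rho_0)$, where $\rho_0\geq0$ is smooth and positive exactly on $O$. We apply Lemma \ref{lemstep} in consecutive blocks. Block $j\geq1$ consists of $2^j$ applications with $a=2^{-j}$, where $V_*$ is the potential at the beginning of the block. In the $k$-th application overall we take $\eta=2^{-k}$ and $p=d-1-1/k$. Denote the resulting triples by $(\rho_k,V_k,R_k)$.

During block $j$ the potential stays within $2^{-j}$ of $V_*$. Hence $V_k$ converges uniformly to a continuous function $V$. Moreover, $\nabla V_k\to\nabla V$ in $L^p$ for every $p<d-1$, and $\rho_k\uparrow\rho$ in $L^1$. Each block multiplies $\|R\|_1$ by at most $e^{-1/9}$, so $R_k\to0$ in $L^1$. The last two bounds of the lemma give
\[ \|\rho_{k+1}\nabla V_{k+1}-\rho_k\nabla V_k\|_1\leq9\big(\|R_k\|_1-\|R_{k+1}\|_1\big). \]
Thus $\rho_k\nabla V_k$ converges in $L^1$. Passing to an a.e.\ convergent subsequence identifies the limit as $\rho\nabla V$. We conclude that
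\[ \rho\nabla V\in L^1,\qquad\Delta\rho=\dv(\rho\nabla V)\ \text{ in }\R^d, \]
where $\rho>0$ on $O$ and $\rho=0$ elsewhere.

Normalize $\rho$ and apply (P) with $F=\frac12\nabla V$. The resulting process stays in $\overline O$, so it solves \eqref{SDE}, and its drift is integrable. Conditioning on $X_0$ gives the asserted solutions. By Theorem \ref{thmexist}, $\PP_x$ is also the law of a proper solution, and that solution spends a positive fraction of time on $\Gamma$.
\end{proof}

\section{Absence of strong solutions}

The obstruction is a general property of Brownian filtrations. It requires neither the Markov property nor nondegeneracy.

\begin{lemma}\label{lemcosy}
Let $(\mathcal{F}_t)$ be the augmented filtration of a finite-dimensional Brownian motion $\mathbf W$. Let $Y\geq0$ be a bounded continuous adapted process on $[s,T]$ with $dY_t=(H_t,d\mathbf W_t)+k_tdt$, where $H$ is bounded and $\EE\int_s^T|k_t|dt<\infty$. Then
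\[ \EE\int_s^T\one_{\{Y_t=0\}}k_t\,dt=0. \]
\end{lemma}

\begin{proof}
All time integrals are over $[s,T]$. Let $Z$ be a bounded It\^o process with bounded diffusion coefficient and integrable drift $k^Z$. Denote by $\ell_Z(a)$ its expected local time at level $a$. Tanaka's formula gives
\[ \tfrac12\ell_Z(a)=\EE\big[(Z_T-a)^+-(Z_s-a)^+\big]-\EE\int\one_{\{Z>a\}}k^Zdt. \]
So $\ell_Z$ is right continuous, and
\begin{equation}\label{lt}
\sup_a\ell_Z(a)\leq2\,\EE|Z_T-Z_s|+2\,\EE\int|k^Z|\,dt,\qquad\ell_Z(0)=2\,\EE\int\one_{\{Z=0\}}k^Zdt\ \text{ if }Z\geq0.
\end{equation}
We also use the occupation formula $\EE\int g(Z)\,d\langle Z\rangle=\int_\R g(a)\ell_Z(a)\,da$.

Let $0<r<1$ and $\mathbf W':=r\mathbf W+\sqrt{1-r^2}\,\tilde{\mathbf W}$, where $\tilde{\mathbf W}$ is an independent copy of $\mathbf W$. Define $Y',H',k'$ as the same functionals of $\mathbf W'$ as $Y,H,k$ are of $\mathbf W$. In the joint filtration, $d\langle Y,Y'\rangle=r(H,H')dt$. Put $\Sigma:=Y+Y'$ and $Z:=Y-Y'$. We claim that
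\begin{equation}\label{cross}
\lim_{\eps\downarrow0}\frac1\eps\,\EE\int\one_{\{0<\Sigma<\eps\}}|H||H'|\,dt=0.
\end{equation}

Apply It\^o's formula to the convex functions $(y^2+y'^2+\eps^2)^{1/2}$, whose gradients are bounded by $1$. Letting $\eps\to0$, Fatou's lemma gives
\[ \EE\int\one_{\{\Sigma>0\}}\frac{Y'^2|H|^2+Y^2|H'|^2-2rYY'(H,H')}{(Y^2+Y'^2)^{3/2}}\,dt<\infty. \]
The numerator is at least $2(1-r)YY'|H||H'|$. So $\one_{\{\Sigma>0\}}\Sigma^{-3}YY'|H||H'|$ is integrable. Fix $\eta\in(0,1)$. On $\{\Sigma<\eps,\ Y\wedge Y'>\eta\eps\}$ we have $1/\eps\leq\eta^{-2}\Sigma^{-3}YY'$. By dominated convergence, this set contributes nothing to the limit in \eqref{cross}. On the rest of $\{\Sigma<\eps\}$, one of $Y,Y'$ is at most $\eta\eps$ and the other is less than $\eps$. By the Cauchy--Schwarz inequality and the occupation formula, this part contributes at most $2\sqrt\eta\,\sup_a\ell_Y(a)$. Letting $\eta\to0$ proves \eqref{cross}.

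Now $|Z|\leq\Sigma$ and $d\langle\Sigma\rangle=d\langle Z\rangle+4r(H,H')dt$. So \eqref{cross} gives
\begin{equation}\label{compare}
\ell_\Sigma(0)=\lim_{\eps\downarrow0}\frac1\eps\,\EE\int\one_{\{0<\Sigma<\eps\}}d\langle\Sigma\rangle\leq\limsup_{\eps\downarrow0}\frac1\eps\,\EE\int\one_{\{|Z|<\eps\}}d\langle Z\rangle\leq2\sup_a\ell_Z(a).
\end{equation}
Finally let $r\uparrow1$. Every integrable functional $F$ satisfies $\EE|F(\mathbf W')-F(\mathbf W)|\to0$, as one sees by approximating $F$ by bounded continuous functionals. We apply this to $Y_s$, $Y_T$, $k_t$ and $\one_{\{Y_t=0\}}$, and use dominated convergence in $t$. By \eqref{lt}, the right-hand side of \eqref{compare} tends to $0$, while
\[ 0\leq\ell_\Sigma(0)=2\,\EE\int\one_{\{Y=Y'=0\}}(k+k')\,dt\longrightarrow4\,\EE\int\one_{\{Y=0\}}k\,dt.\qedhere \]
\end{proof}

\begin{theorem}\label{thmstrong}
Assume Condition \ref{cond}.
\begin{enumerate}
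\item Let $X$ be a solution whose underlying filtration is generated by a finite-dimensional Brownian motion. Then a.s.\ $X$ spends zero time in $\Gamma\cap\{\alpha>0\}$. This applies in particular to strong solutions.
\item Let $x$ lie in a component $G$ of $E$ that meets $\Gamma$. Then no solution of finite energy started at $x$ is strong, and pathwise uniqueness fails among such solutions. Under hypothesis (b) of Theorem \ref{thmunique}, no solution started at $x$ is strong.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $0<s<T$, and let $\tau$ be the minimum of $T$ and the first time $t$ with $\int_s^t|b(X_r)|dr=m$. By \eqref{psi} and the martingale representation theorem, Lemma \ref{lemcosy} applies to $Y=\psi(X_{\cdot\wedge\tau})$. It gives $\EE\int_s^\tau(\one_\Gamma\theta)(X_t)dt=0$. Let $m,T\to\infty$ and $s\to0$, and note that $\theta>0$ on $\Gamma\cap\{\alpha>0\}$.

(ii) We show that $u(y):=\EE_y\int_0^\zeta e^{-t}\one_\Gamma(X_t)dt$ is positive at $y=x$. By \cite[Theorem 4.4.1]{FOT11}, we have $u\in D(\E)$ and
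\[ \E_1(u,v)=\int_\Gamma v\,d\mu\quad\text{for }v\in C_c^1(E). \]
If $u$ vanished a.e.\ on $G\cap\Omega$, its trace would vanish on $G\cap\Gamma$. This contradicts the last equation. The set $G\cap\Omega$ is connected, so $u>0$ a.e.\ on it by Harnack's inequality. By \eqref{psi} there is $s>0$ with $\PP_x(s<\zeta,\ X_s\in\Omega)>0$. Since $p_s(x,\cdot)\ll\mu$, we obtain
\[ u(x)\geq e^{-s}\,\EE_x[u(X_s);s<\zeta]>0. \]
By Theorem \ref{thmunique}, each of the solutions in question therefore spends positive time in $\Gamma\cap E$ with positive probability. By (i), it is not strong.

Finally, take a solution $(X,B)$ for which $X$ has law $\PP_x$. As in the Yamada--Watanabe argument \cite[Chap.~IV, Theorem 1.1]{IW89}, form two copies of $X$ that are conditionally independent given $B$. They are solutions of finite energy on one filtered space, driven by the same Brownian motion. If they coincided a.s., then $X$ would be strong.
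\end{proof}

\begin{remark}\label{remopen}
Three questions are not settled here.
\begin{enumerate}
\item By Morrey's embedding, Theorem \ref{thmunique}(b) covers densities in $H^{1,p}$ with $p>d$, while Theorem \ref{thmcounter} covers all $p<d-1$. We do not know whether unconditional uniqueness holds for continuous densities in $H^{1,p}$, $d-1\leq p\leq d$, that are not H\"older continuous.
\item For $\delta=1$ and $\ca(\Xi)>0$ the solution exists for all times, but we prove uniqueness only up to $\zeta$.
\item Without H\"older continuity, Theorem \ref{thmstrong} does not exclude strong solutions of infinite energy that fail to be sticky.
\end{enumerate}
\end{remark}

\end{document}
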